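# Conversion-Driven Baryogenesis within Dark Minimal Flavor Violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conversion-driven freeze-out of quark-flavored dark matter was recently proposed as a common origin of the relic density and the baryon asymmetry. That proposal needs a dark flavor mass splitting from outside dark minimal flavor violation (DMFV), and its Boltzmann treatment requires this splitting to be much larger than the widths. We remove both restrictions. From the density-matrix equations we derive a closed-form lower bound on the asymmetry that holds for every splitting and for semi-efficient conversions. For suitable couplings it exceeds the observed value at all dark matter masses from 390 GeV to 1.3 TeV. For an up-type mediator, the top Yukawa coupling misaligns the radiative mass matrix and the conversion rates. The mechanism then works within DMFV over the same mass range, with no new field or interaction. We also correct the flavor structure of the CP-violating source and compute the conversion rate at leading order in the gauge couplings and the heavy-mass expansion.

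## I. Introduction

The Standard Model (SM) explains neither dark matter (DM) nor the baryon asymmetry of the Universe (BAU), and it is natural to ask whether one process produced both. Conversion-driven freeze-out [1] is a candidate, because it keeps DM out of equilibrium while sphalerons are still active. Heisig used it for leptogenesis with two Majorana DM flavors [2]. Belfatto, Blanke, Heisig, Rathmann and Wilsch extended the idea to colored mediators and found solutions up to DM masses of about 1.2 TeV [3].

Three issues remain in Ref. [3]:

1. The DM masses must be extremely degenerate. DMFV [4] would explain this, but Refs. [2, 3] conclude that the asymmetry vanishes in DMFV. They therefore need a second, similarly tiny source of flavor breaking.
2. Flavor coherence is neglected, which leaves small splittings untreated.
3. The required CP asymmetry differs by orders of magnitude between two prescriptions for thermal effects.

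We address all three. Our main results are the lower bound in Eq. (16) and its consequence that DMFV suffices for an up-type mediator.

Several ingredients come from earlier work. Density-matrix equations are standard in leptogenesis [5], and their stationary limit was studied in Ref. [6]. Charged-lepton Yukawa couplings misalign radiative mass splittings in radiative leptogenesis [7]. Shuve and Tucker-Smith stored an asymmetry in a colored mediator and used the top Yukawa coupling to make the rates flavor dependent [8]; see also Ref. [9]. Those works concern freeze-in, whereas the DM considered here is heavy and initially thermal.

Section II defines the model and Sec. III relates the mediator asymmetry to the BAU. We analyze the kinetic equations in Sec. IV and the parameter space in Sec. V. The appendices contain the thermal rate and the proof of the bound.

## II. Flavored dark matter model

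We use the fields of Ref. [3]: two Majorana singlets $\chi_i$ and a color-triplet scalar $\phi$, with

$$
\mathcal L\supset-\tfrac12M_{ij}\bar\chi_i\chi_j-m_\phi^2|\phi|^2-\left(\lambda_{\alpha i}\,\phi\,\bar f_{R\alpha}\chi_i+\text{h.c.}\right).\tag{1}
$$

The $f_{R\alpha}$ are up- or down-type quarks. We write $m$ for the common DM mass and define

$$
\Delta m=m_\phi-m,\qquad \omega=m_{\chi_2}-m_{\chi_1},\qquad P^\alpha_{ij}=\lambda^*_{\alpha i}\lambda_{\alpha j},\qquad S=\tfrac12\bar\lambda^2=\tfrac12\mathrm{Tr}\,\lambda^\dagger\lambda .
$$

We take DMFV in its strictest form: $M\propto\mathbb 1$ at a scale $\Lambda$, so that the splitting is purely radiative. To lowest order in $\lambda$, and without hypercharge, the one-loop equations are

$$
16\pi^2\frac{dM}{d\ln\mu}=3m\sum_\alpha\mathrm{Re}\,P^\alpha,\qquad 16\pi^2\frac{dP^\alpha}{d\ln\mu}=(2y_\alpha^2-8g_s^2)P^\alpha ,\tag{2}
$$

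where $y_\alpha$ is the SM Yukawa coupling. For an up-type mediator, with $P^\ell=P^u+P^c$, they give

$$
M=m\left\{1+\eta\,\mathrm{Re}\left[P^\ell+(1+\zeta_M)P^t\right]\right\}.\tag{3}
$$

To evaluate $\eta$ and $\zeta_M$, let $X=1+\frac{41}{48\pi^2}g_s^2\ln(\mu/m)$, with couplings taken at $\mu=m$. Then $P^\ell\propto X^{-24/41}$ and, with QCD running only, $y_t^2\propto X^{-48/41}$. Integrating Eq. (2) to first order in $y_t^2$ gives

$$
\eta=-\frac{9}{17g_s^2}\left(X^{17/41}-1\right),\qquad \zeta_M=\frac{6y_t^2}{7g_s^2}\left[1-\frac{17}{10}\,\frac{X^{10/41}-1}{X^{17/41}-1}\right],\tag{4}
$$

with $X$ evaluated at $\Lambda$. We use $g_s^2=1.1$ and $y_t^2=0.73$. As $\ln(\Lambda/m)$ runs from 5 to 30, $|\eta|$ grows from 0.084 to 0.36 and $\zeta_M$ from 0.019 to 0.066.

## III. Number densities and chemical potentials

With $x=m/T$, the equilibrium yield of one DM flavor is

$$
Y=y_0\,x^2K_2(x),\qquad y_0=\frac{45}{2\pi^4g_*}=2.16\times10^{-3}.\tag{5}
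$$

Sphalerons decouple at $T_s\simeq130$ GeV. We denote the corresponding time by $t_s$ and set $x_s=m/T_s$. The Hubble rate is $\mathcal H=1/(2t)$.

For $x_s\le10$, QCD annihilations hold $Y_\phi+Y_{\bar\phi}$ at its equilibrium value $\Sigma_\phi^{\rm eq}$ until $t_s$. For $\Delta m\le23$ GeV, which covers the region found in Ref. [3], we have

$$
c\equiv Y/\Sigma_\phi^{\rm eq}\le\tfrac13e^{\Delta m/T}\le\tfrac25\qquad(T\ge T_s).\tag{6}
$$

Let $\Delta=Y_\phi-Y_{\bar\phi}$. Imposing Yukawa and sphaleron equilibrium, hypercharge neutrality and $B-L=0$, Ref. [3] obtains in the symmetric phase

$$
Y_B=C\,\Delta(t_s),\qquad C_{\rm up}=\tfrac{21}{79},\quad C_{\rm down}=\tfrac{15}{79}.\tag{7}
$$

The same conditions give $|\mu_f/\mu_\phi|<0.06$ for $x\ge3$. We therefore drop the quark chemical potential from the collision terms.

## IV. Kinetic equations

We work at leading order in $T/m$. The conversion rates are then independent of the DM momentum and spin, so the equations close on the $2\times2$ yield matrix $\rho$.

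The rate at which $\chi_i$ converts through quark flavor $\alpha$ is $\gamma_\alpha P^\alpha_{ii}$. Appendix A gives

$$
\gamma_\alpha=\frac{3m_\alpha^2}{8\pi m}\ln\frac{1.158\,T}{m_\alpha},\qquad m_\alpha^2=\left(\tfrac43g_s^2+y_\phi^2g'^2+y_\alpha^2\right)\frac{T^2}{8},\tag{8}
$$

where $y_\phi$ is the mediator hypercharge. For light quarks $m_\alpha^2\simeq0.2\,T^2$, so that $\gamma\simeq0.0227\,T^2/m$. Forward scattering adds $h\,\mathrm{Re}(\lambda^\dagger\lambda)$ to the DM Hamiltonian, with $h=T^2/(16m)$.

Define $R=\sum_\alpha\gamma_\alpha P^\alpha$. The amplitudes for $\chi_i\to\phi$ and $\chi_i\to\bar\phi$ are proportional to $\lambda^*_{\alpha i}$ and $\lambda_{\alpha i}$. The corresponding rate matrices are $\Gamma_+=R^*/2$ and $\Gamma_-=R/2$, and detailed balance fixes the gain terms. With $r_\pm=1\pm\Delta/\Sigma^{\rm eq}_\phi$, the equations take the standard form [5]

$$
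\begin{aligned}
\dot\rho&=-i\left[M+h\,\mathrm{Re}(\lambda^\dagger\lambda),\rho\right]-\tfrac12\sum_\pm\{\Gamma_\pm,\rho-r_\pm Y\},\\
\dot\Delta&=\sum_\pm\pm\mathrm{Tr}\left[\Gamma_\pm(\rho-r_\pm Y)\right].
\end{aligned}\tag{9}
$$

They require $\omega$ and $R$ to be small compared with the plasma scales, but allow any ratio of the two. We start from $\rho=Y\mathbb 1$ and $\Delta=0$.

In the mass basis, write $R=G+\vec g\cdot\vec\sigma$ and $\rho-Y=d_0+\vec d\cdot\vec\sigma$. Let $h_1,h_3$ be the Pauli components of the thermal Hamiltonian. With $j=-\dot Y$ and $\Omega=\omega-2h_3$, Eq. (9) becomes

$$
\begin{aligned}
\dot d_0&=-Gd_0-g_1d_1-g_3d_3+j,\\
\dot d_1&=-Gd_1+\Omega d_2-g_1d_0,\\
\dot d_2&=-Gd_2-\Omega d_1-2h_1d_3-cg_2\Delta,\\
\dot d_3&=-Gd_3+2h_1d_2-g_3d_0,\\
\dot\Delta&=-2cG\Delta-2g_2d_2 .
\end{aligned}\tag{10}
$$

In DMFV with the SM Yukawa couplings switched off, $g_1=h_1=0$. Then $(d_1,d_2,\Delta)$ has no source, which is the no-go statement of Refs. [2, 3].

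### A. Limiting cases

If $|\omega|$ exceeds all other rates in Eq. (10), the second line gives $d_2=g_1d_0/\omega+O(\omega^{-2})$ after averaging over oscillations. Hence

$$
\dot\Delta=-2cG\Delta+\frac{\mathrm{Im}(R_{12}^2)}{2\omega}\left[(Y_{\chi_1}-Y)+(Y_{\chi_2}-Y)\right].\tag{11}
$$

The two departures from equilibrium add, as they do in resonant leptogenesis. In terms of partial widths and CP asymmetries, $\epsilon_1\Gamma_1=+\epsilon_2\Gamma_2$.

References [2, 3] instead infer $\epsilon_1\Gamma_1=-\epsilon_2\Gamma_2$ from CPT. Their source is then proportional to $Y_{\chi_1}-Y_{\chi_2}$ and vanishes for equal branching ratios. In a plasma, however, the CPT sum rule also contains $\phi\leftrightarrow\bar\phi$ transitions through $\chi$ exchange, which are of the same order $\lambda^4$ [10]. The loop formula they adopt from Ref. [11] confirms our sign. It gives $\epsilon_1\Gamma_1\propto\mathrm{Im}[(\lambda^\dagger\lambda)_{12}^2]/\omega$, which is even under $1\leftrightarrow2$.

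If all relaxation rates are much larger than $x\mathcal H$, we may set the left-hand sides of Eq. (10) to zero, as in Ref. [6]. For flavor-universal rates $h_1g_3=h_3g_1$, and elimination gives

$$
\Delta=-\frac{j}{c}\,\frac{g_1g_2\,\omega}{(G^2-g_1^2-g_3^2)(G^2-g_2^2+\Omega^2+4h_1^2)+g_1^2\omega^2}.\tag{12}
$$

At large $|\omega|$ this reduces to

$$
\Delta=\frac{j}{2c\,\omega}\,\frac{\mathrm{Im}[(\lambda^\dagger\lambda)^2_{12}]}{(\lambda^\dagger\lambda)_{11}(\lambda^\dagger\lambda)_{22}},\tag{13}
$$

in which the thermal rate has canceled.

### B. A lower bound for any splitting

Conversions are only semi-efficient in this scenario, so Eq. (12) does not apply in general. We therefore derive a bound that needs neither limit. Suppose that for $t\le t_s$:

- (i) $g_3=h_3=0$;
- (ii) $g_2$ has a fixed sign, $|g_2|$ does not increase with time, and $|g_2|\le G/5$;
- (iii) $G\le\kappa\mathcal H$ for a constant $\kappa$.

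We expand to first order in $(g_1,h_1)$. Since $\Delta$ is odd in this pair, the relative corrections are quadratic. Appendix B proves that

$$
\Delta(t_s)=-\mathrm{sgn}(\omega g_2)\int_0^{t_s}dt\;\mathcal W(t)\,g_1(t),\qquad \mathcal W\ge0,\tag{14}
$$

where $\mathcal W$ does not depend on $g_1$. Thus oscillations cannot cause cancellations between different production times.

Define $a_k=g_k/(\kappa\mathcal H)$ and $z=|\omega|/\omega_*$, both evaluated at $t_s$, together with

$$
\begin{gathered}
\omega_*=\mathcal H\sqrt{\frac{(\kappa+10)(\kappa+12)}5},\qquad \varphi(\kappa)=\frac{\kappa^2\,\omega_*/\mathcal H}{(\kappa+4)(\kappa+6)(\kappa+8)},\\
F_\kappa(x)=x^{-\kappa}\int_0^xdu\,u^{\kappa+2}K_1(u).
\end{gathered}\tag{15}
$$

If $g_1$ also has a fixed sign and non-increasing modulus, Appendix B gives

$$
\boxed{\;|Y_B|\ \ge\ C\,y_0\,|a_1a_2|\;\varphi(\kappa)\,F_\kappa(x_s)\,\frac{2z}{1+z^2}\;}\tag{16}
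$$

for every $\omega$ and every $\kappa>0$. The proof does not use the form of Eq. (8), so it applies to any thermal prescription that meets these conditions.

## V. Viable parameter space

### A. Relic density and baryon asymmetry

To first order in $g_1$, the DM populations obey the ordinary conversion equations and do not depend on $g_2$. We can therefore use the conversion-driven region of Ref. [3], which extends to $m\simeq1.3$ TeV and $\Delta m\simeq20$ GeV. Its boundary is set by mediator annihilation in chemical equilibrium and does not depend on the flavor structure of $\lambda$. An up-type mediator has the same QCD annihilation rate, so we use this region for both types.

Inside the region, the relic density fixes $\bar\lambda$. For light quarks, Eq. (8) gives a constant ratio

$$
\kappa=\frac{\gamma S}{\mathcal H}\simeq16\left(\frac{\bar\lambda}{10^{-6}}\right)^2\frac{500\ \text{GeV}}{m}.\tag{17}
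$$

Reference [3] finds $\bar\lambda\lesssim10^{-6}$.

To estimate the lower end of $\kappa$, note that the DM yield must drop from about $10^{-2}$ to $10^{-12}$. This needs $\int G\,dt\gtrsim22$. Scatterings supply about $\kappa\ln(m/\Delta m)$, and the inverse decays in Eq. (A1) about $9\kappa$. Hence $\kappa\gtrsim1$ for $\Delta m\gtrsim1$ GeV. We treat all of $1\le\kappa\le30$, so the precise relic coupling is not needed.

For $1\le\kappa\le4$, $\varphi$ increases and $F_\kappa$ decreases with $\kappa$. Thus $\varphi F_\kappa\ge\varphi(1)F_4\ge0.0169\,F_4$, where

$$
F_4(x)=384/x^4-x^2K_2-4xK_3-8K_4 .
$$

For $4\le\kappa\le30$ we use $F_\kappa\ge x^3K_1/(\kappa+2)$. The function $\varphi/(\kappa+2)$ is log-concave in $\ln\kappa$, so its minimum lies at an endpoint. This gives $\varphi F_\kappa\ge0.0110\,x^3K_1$.

Table I lists the smaller of the two bounds. Both are log-concave in $\ln x$, so between two rows the weaker entry applies.

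**Table I.** Values sufficient for $|Y_B|\ge0.9\times10^{-10}$ at $|\omega|=\omega_*$, for all $1\le\kappa\le30$. The last column refers to Eq. (20).

| $m$ [GeV] | $x_s$ | bound on $\varphi F_\kappa$ | $\lvert a_1a_2\rvert$, down | $\lvert a_1a_2\rvert$, up | $\lvert\bar\zeta-\zeta_M\rvert$ |
|---|---|---|---|---|---|
| 390 | 3 | $4.6\times10^{-3}$ | $4.8\times10^{-5}$ | $3.5\times10^{-5}$ | 0.0009 |
| 520 | 4 | $4.1\times10^{-3}$ | $5.4\times10^{-5}$ | $3.9\times10^{-5}$ | 0.0010 |
| 910 | 7 | $1.7\times10^{-3}$ | $1.3\times10^{-4}$ | $9.3\times10^{-5}$ | 0.0023 |
| 1300 | 10 | $2.0\times10^{-4}$ | $1.1\times10^{-3}$ | $7.9\times10^{-4}$ | 0.020 |

A lower bound is enough to establish viability. Since $Y_B$ is continuous and odd in $g_2$, an excess can be reduced to the observed value, with the observed sign, at fixed relic density.

Consider first the down-type model of Ref. [3], with $\omega$ free. Take equal branching ratios, $|a_1|=0.05$ and $|a_2|=0.2$. The bound exceeds the BAU for $1/400<z<400$ at 390 GeV, and for $1/18<z<18$ at 1.3 TeV. Here $\omega_*$ lies between 0.13 and 0.44 meV.

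The treatment of Ref. [3] requires $\xi=2|\omega|/\Gamma^0_{\chi_2}\gg1$, where $\Gamma^0_{\chi_2}=3Sm/(16\pi)$. At $|\omega|=\omega_*$ we have $\xi<0.5$, so these solutions extend into the regime left open there.

### B. Baryogenesis within DMFV

Now take an up-type mediator with the mass matrix (3), and write $\gamma_t=\gamma\,[1+\zeta(T)]$. In the symmetric phase Eq. (8) gives $\zeta\simeq0.17$. Below the electroweak crossover the top mass lowers $\zeta$, to roughly $-0.2$ at $T_s$ (Appendix A). We assume only that $|\zeta(T)|\le1/2$.

In the mass basis, Eq. (3) implies $\mathrm{Re}\,P^\ell_{12}=-(1+\zeta_M)\,\mathrm{Re}\,P^t_{12}$. Therefore

$$
g_1=\gamma\,[\zeta(T)-\zeta_M]\,\mathrm{Re}\,P^t_{12}.\tag{18}
$$

The top quark enters the mass matrix and the rate matrix with different weights, so one rotation cannot diagonalize both $M$ and $\mathrm{Re}\,R$. This evades the no-go statement.

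To see that the effect is large enough, choose

$$
P^t=\frac S3\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad P^\ell=S\begin{pmatrix}\frac23-\delta&-\frac{1+\zeta_M}3-\frac i6\\[2pt]-\frac{1+\zeta_M}3+\frac i6&\frac23+\delta\end{pmatrix}.\tag{19}
$$

Here $P^t$ has rank one and $P^\ell$ is positive, so both arise from a $3\times2$ matrix $\lambda$. The mass matrix is diagonal, with $\omega=2\eta mS\delta$.

We fix $\delta$ by $|\omega|=\omega_*$. Condition (i) then holds up to terms of order $\delta$ and $|2h_3/\omega|=1/(16|\eta|x^2)$. At $t_s$ both are below 0.1 for $x_s=3$, and both fall as $x_s^{-2}$. We neglect them.

We have $G=\gamma S(1+\zeta/3)$ and $g_2=\gamma S/6$, so conditions (ii) and (iii) hold with $\kappa\mathcal H=\frac76\gamma S$. Let $\bar\zeta$ be the average of $\zeta(T)$ with the non-negative weight $\gamma\mathcal W$. By Eq. (14), the asymmetry is $\bar\zeta-\zeta_M$ times the response to $g_1=\gamma S/3$. Equation (16) then gives

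$$
|Y_B|\ge\tfrac2{49}\,|\bar\zeta-\zeta_M|\;C_{\rm up}\,y_0\,\varphi(\kappa)F_\kappa(x_s).\tag{20}
$$

The sufficient mismatch is listed in the last column of Table I.

At fixed $S$ and $\omega$, the average $\bar\zeta$ does not depend on $\Lambda$, whereas $\zeta_M$ sweeps an interval of length 0.047. The bound falls short only in a window of $\zeta_M$ around $\bar\zeta$. This window has width at most 0.005 for $m\le910$ GeV, and at most 0.040 for $m\le1.3$ TeV. **Whatever the value of $\bar\zeta$, DMFV therefore reproduces the BAU for a range of $\Lambda$ at every mass from 390 GeV to 1.3 TeV.**

The nearly equal diagonal entries in Eq. (19) are not essential. As a second example, take

$$
(\lambda^\dagger\lambda)_{11}=\tfrac32S,\quad(\lambda^\dagger\lambda)_{22}=\tfrac12S,\quad P^t_{ij}=\tfrac13\sqrt{(\lambda^\dagger\lambda)_{ii}(\lambda^\dagger\lambda)_{jj}},\quad|\mathrm{Im}\,P^\ell_{12}|=0.45\,S .
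$$

This has the branching ratio 0.75 used in Ref. [3], and $P^\ell$ is again positive. Now $|\omega|=|\eta|mS(1+\zeta_M/3)\gtrsim50\,G$ for $x\ge4$, so Eq. (11) applies.

Equation (B4) remains valid because $F_\kappa$ is convex in $\kappa$. The washout factor is at least $(t/t_s)^{2\kappa/5}$. Integrating Eq. (11), with $\bar\zeta$ the corresponding weighted average, gives

$$
|Y_B|\gtrsim1.4\times10^{-6}\;\frac{|\bar\zeta-\zeta_M|}{|\eta|}\;\frac{\kappa\,F_\kappa(x_s)}{(2+2\kappa/5)\,x_s^2}.\tag{21}
$$

For $\kappa=4$, it suffices that $|\bar\zeta-\zeta_M|/|\eta|$ exceed 0.004, 0.03 and 0.17 at 520, 910 and 1300 GeV, respectively. For comparison, Eq. (4) gives $\zeta_M/|\eta|\simeq0.2$ over the whole range of $\Lambda$.

For a down-type mediator, the bottom Yukawa coupling gives a mismatch of only about $10^{-4}$. Our bound does not decide whether DMFV suffices in that case.

### C. LHC signatures

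Because $\Delta m<m_t$, the up-type mediator decays to a soft up or charm quark. These channels carry two thirds of $\bar\lambda^2$ in both examples. The two-body width then gives

$$
c\tau\simeq\frac{35\ \text{cm}}{\kappa}\left(\frac{10\ \text{GeV}}{\Delta m}\right)^2 .\tag{22}
$$

The DMFV solutions thus lie in the lifetime range of the disappearing-track and soft displaced-vertex searches discussed in Ref. [3]. We have not recast those searches for up-type mediators.

## VI. Conclusions

Conversion-driven baryogenesis needs no flavor breaking beyond DMFV. With an up-type mediator, radiative corrections generate the DM mass splitting, and the top Yukawa coupling provides the misalignment needed for an asymmetry. Equation (16) also establishes the mechanism at splittings where Boltzmann equations fail, and at equal branching ratios, where the source used previously vanishes.

The bound is a proved property of Eq. (10) at first order in the misalignment. The equations themselves are of leading order in $T/m$, and we have extrapolated them to early times, which carry little weight in the bound. Corrections in $T/m$ and $g_s$ may change the rates by factors of order one. The relic-density region was taken from Ref. [3] and not recomputed. A calculation of $\zeta(T)$ through the crossover would locate the cancellation window, and is the next step toward settling the down-type case.

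## Appendix A: Thermal corrections

For $m\gg T$ the mediator is static, and in Coulomb gauge it does not couple to transverse gluons. At leading order the rate is then set by the quark density of states $D(E)$:

$$
\gamma_\alpha=\frac{3\pi}{2m}\,n_F(\Delta m)\,D(\Delta m).\tag{A1}
$$

The normalization follows from the free case, $D=E^2/(2\pi^2)$, by detailed balance with the width $|\lambda|^2\Delta m^2/(4\pi m)$. We take $\Delta m\ll m_\alpha$. Second-order perturbation theory with the same vertex gives

$$
h=\frac3{4m}\int_0^\infty dE\,\frac{E^2}{2\pi^2}\,\frac{2n_F(E)}E=\frac{T^2}{16m}.
$$

For the rate, we match soft and hard quark exchange, as Ref. [12] does for relativistic neutrinos.

*Soft exchange.* At zero frequency and momentum $q$, the hard-thermal-loop inverse propagators [13] are $\mp(q+m_\alpha^2/q)+i\pi m_\alpha^2/(2q)$. Their spectral functions determine $D(0)$.

*Hard exchange.* The processes are $\chi f\to\phi g$, $\chi g\to\phi\bar f$ and their conjugates. Both light particles have the same energy $E\ge q/2$. Each spin- and color-summed squared amplitude equals $16g_s^2|\lambda|^2mE/q^2$. The statistical factors add to

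$$
n_F(1+n_B)+n_B(1-n_F)=\frac1{\sinh(E/T)} .
$$

Hypercharge and Higgs scatterings have the same form and complete $m_\alpha^2$.

Combining the two regions gives

$$
\gamma_\alpha=\frac{3m_\alpha^2}{8\pi m}\int_0^\infty\frac{dq\;q^3\,w(q)}{(q^2+m_\alpha^2)^2+\pi^2m_\alpha^4/4},\qquad w(q)=\frac4{\pi^2T^2}\int_{q/2}^\infty\frac{E\,dE}{\sinh(E/T)}.\tag{A2}
$$

Split the integral at $m_\alpha\ll q_*\ll T$. The two parts are

$$
\ln\frac{q_*}{m_\alpha}-\frac14\ln\left(1+\frac{\pi^2}4\right)-\frac1\pi\arctan\frac\pi2
\qquad\text{and}\qquad
\ln\frac{2T}{q_*}+\frac{\ln2}3+1-\gamma_E+\frac{\zeta_R'(2)}{\zeta_R(2)},
$$

where $\zeta_R$ is the Riemann function. Their sum is $\ln(T/m_\alpha)+0.1466$, which gives Eq. (8).

With $\gamma|\lambda|^2=-2\,\mathrm{Im}\,\Sigma$, the coefficient of $\ln m_\alpha$ agrees with Biondini and Laine [14]. They use the soft approximation up to $q\sim\sqrt{mT}$, whereas $w(q)$ cuts the integral off at $q\sim T$.

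For the broken-phase estimate in Sec. V B, we take equal thermal masses for both chiralities. A Dirac mass $M_t$ then adds $M_t^2q^2$ to the denominator in Eq. (A2). For $M_t\simeq0.8\,T_s$, the logarithm drops from 0.76 to about 0.54.

## Appendix B: Proof of the bound

By the sign symmetries of Eq. (10), we may take $\omega,g_2>0$. Under condition (i) and to first order in $(g_1,h_1)$, we have $d_3=0$ and $\dot d_0=-Gd_0+j$.

*Adjoint equations.* Let $E(t)=\exp(-\int_t^{t_s}G\,dt')$. Define $U,V,W$ by

$$
\dot U=-(1-2c)GU-cg_2V,\qquad\dot V=\omega W-2g_2U,\qquad\dot W=-\omega V,\tag{B1}
$$

with $(U,V,W)=(1,0,0)$ at $t_s$. Equation (10) gives

$$
\frac d{dt}\left[E\,(U\Delta-Vd_2+Wd_1)\right]=-EWg_1d_0 .
$$

Integration yields Eq. (14) with $\mathcal W=EWd_0$. With $f=g_2U$, the last two equations in (B1) are solved by

$$
V+iW=2\int_t^{t_s}dt'\,f(t')\,e^{i\omega(t'-t)}.\tag{B2}
$$

*Positivity.* We claim that $-\dot U\ge GU/10$ for all $t\le t_s$. By Eq. (6), this holds strictly at $t_s$. Suppose it holds on $[t,t_s]$. There $U\ge1$, and $f$ is positive and non-increasing. Thus $f$ is a positive superposition of step functions $\theta(b-t')$ with $t\le b\le t_s$.

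Apply $\sin u\ge-u/4$, valid for $u\ge0$, to each step in Eq. (B2). This gives

$$
V\ge-\frac12\int_t^{t_s}f\,dt'\ge-\frac1{10}\int_t^{t_s}GU\,dt'\ge-(U-1).
$$

Consequently $-\dot U\ge\left(\frac15-\frac2{25}\right)GU>GU/10$ at $t$. The inequality can never become saturated, which proves the claim.

Each step contributes a non-negative amount, proportional to $1-\cos\omega(b-t)$, to $W$. Keeping only the step at $b=t_s$ gives

$$
W(t)\ge2g_2(t_s)\,\frac{1-\cos\omega(t_s-t)}\omega\ge0.\tag{B3}
$$

*Departure from equilibrium.* We have $j=\mathcal Hy_0x^3K_1(x)>0$, so condition (iii) gives $d_0\ge y_0F_\kappa(x)$. Write

$$
\frac{F_\kappa(x)}{x^2}=\int_0^1du\,u^{\kappa+1}\,[xuK_1(xu)] .
$$

Since $uK_1(u)$ decreases, this ratio decreases with $x$ and is at least $xK_1(x)/(\kappa+2)$. Using $x^2\propto t$ and condition (iii), we find

$$
d_0(t)\ge\frac t{t_s}\,y_0F_\kappa(x_s),\qquad E(t)\ge\left(\frac t{t_s}\right)^{\kappa/2}.\tag{B4}
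$$

With $p=\kappa/2+1$ and $y=\omega t_s$, Eqs. (B3) and (B4) imply

$$
\int_0^{t_s}\mathcal W\,dt\ge\frac{2g_2(t_s)\,t_s}{\omega}\,y_0F_\kappa(x_s)\,J,\qquad J=\int_0^1ds\,(1-s)^p(1-\cos ys).\tag{B5}
$$

*The remaining integral.* Let $\langle\cdot\rangle$ denote the average over $b\in[0,1]$ with density $p(1-b)^{p-1}$. Its moments are $\langle b^n\rangle=n!/[(p+1)\cdots(p+n)]$. Integration by parts gives $J=\langle b-\sin(yb)/y\rangle$.

For $u>0$,

$$
1-\frac{\sin u}u\ge\frac{u^2}{6+3u^2/2}.
$$

For $u\ge3$ this holds because the left side is at least $2/3$. For $u\le3$ it follows from $1-\sin u/u\ge u^2/6-u^4/120$. Combining it with the Cauchy–Schwarz inequality gives

$$
J\ge\frac{y^2\langle b^3\rangle^2}{6\langle b^3\rangle+\frac32y^2\langle b^5\rangle}=\frac{y^2}{(p+1)(p+2)(p+3)}\left[1+\frac{5y^2}{(p+4)(p+5)}\right]^{-1}.
$$

Since $t_s=1/(2\mathcal H)$, the bracket equals $1+z^2$. Inserting this into Eq. (B5), and using $|g_1(t)|\ge|g_1(t_s)|$ and Eq. (7), gives Eq. (16).
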